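\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=15cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\theoremstyle{remark}
\newtheorem{re}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ul}{\underline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
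\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Large-time asymptotics of the heat trace]{A short proof of the large-time asymptotics of the heat trace on a symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Song and Tang found the leading term, at large time, of the $G$-trace of the heat operator on a homogeneous vector bundle over $G/K$. We deduce their theorem from Bismut's formula by one change of variables and dominated convergence. We also correct one factor of the leading coefficient, in which a representation must be twisted by a character.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background}
This note gives a short proof of the main theorem of Shen, Song and Tang \cite{SST}.

Let $G$ be a linear connected real reductive group with maximal compact subgroup $K$, and let $\tau^E$ be an irreducible unitary representation of $K$ on $E$. The Casimir element acts on sections of $G\times_KE$ over $X=G/K$ as a generalised Laplacian $C^{\fg,X}$. Let $p_t$ be the kernel of $\exp(-tC^{\fg,X}/2)$. We study the $G$-trace
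\begin{equation}
\Theta(t)=\Tr_G\left[\exp\left(-tC^{\fg,X}/2\right)\right]=\Tr\left[p_t(x,x)\right],
\end{equation}
which is the same at every $x\in X$.

Sharp estimates in the scalar case are due to Anker and Ji \cite{AJ}. For differential forms, the decay of the trace was studied by Lohou\'e and Mehdi \cite{LM} and by Olbrich \cite{O}. These works use the Plancherel formula. Shen, Song and Tang started instead from Bismut's formula \cite{B}, and expressed the leading term of $\Theta(t)$ in terms of roots for every $E$. The exponential rate is governed by Vogan's $\Lambda$-map \cite{V79,V81}, in the form given to it by Carmona \cite{C}.

\subsection{The main result}
\begin{thm}[Theorems \ref{thm1} and \ref{thm2}; cf.\ {\cite[Theorem 0.1]{SST}}]\label{thm0}
With the explicit constants $\ul\alpha_0>0$, $\ul\beta_1\in-\frac12\mathbf N$ and $\ul\gamma_2\in\bR$ of Definition \ref{defconst},
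\begin{equation}
\Theta(t)\sim\ul\alpha_0\,t^{\ul\beta_1}e^{\ul\gamma_2t}\qquad(t\to\infty).
\end{equation}
The exponent $\ul\beta_1$ vanishes exactly when $G$ and $K$ have equal complex rank and $\tau^E$ satisfies the regularity condition \eqref{eqreg}. The relative error is then $\mathcal O(e^{-\epsilon_0t})$ for some $\epsilon_0>0$.
\end{thm}

The constants are those of \cite{SST}, apart from a twist by a character in one factor of $\ul\alpha_0$. Without the twist that factor can be infinite, already for $\mathrm{SU}(2,1)$; see Remark \ref{recomp}.

\subsection{The method, and earlier work}
In \cite{SST}, Bismut's integral is written as a signed sum over the chambers of the Weyl group of $\fg$. Each term is localised and treated by Laplace's method. The terms are then compared, using results of Langlands \cite{L} and Carmona \cite{C}, and the dominant ones are summed again.

Here the integral stays in one piece, with a nonnegative integrand. We substitute $Y=U+\sqrt t\,Z+tv$, where $U$ and $Z$ range over orthogonal subspaces, and pass to the limit under the integral sign. The dominating function comes from a single inequality, Lemma \ref{lemkey}. No comparison of chambers is needed, and Weyl's character formula is not used.

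As in \cite{SST}, Bismut's formula is the starting point. Beyond it we use only Weyl's integration formula and textbook facts on roots and weights; no result of \cite{SST} is assumed. Three ideas do come from that paper: rewriting $\widehat A$ through the Todd function, the three scales $1,\sqrt t,t$, and the use of a harmonic polynomial in the regular case.

\subsection{Organisation of the article}
Section \ref{S1} turns $\Theta(t)$ into an integral over a Cartan subalgebra of $\fk$. Section \ref{S2} defines the constants and states the results. Section \ref{S3} proves them.

\section{An integral formula for the $G$-trace}\label{S1}
We quote Bismut's formula in Section \ref{s11}, fix the root data in Section \ref{s12}, and reduce the integral to a Cartan subalgebra in Section \ref{s13}.

Throughout, $x_\pm=\max(\pm x,0)$, measures are Euclidean, and integration over the zero space means evaluation at $0$.

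\subsection{Bismut's formula}\label{s11}
Write $\fg=\fp\oplus\fk$ for the Cartan decomposition, with $m=\dim\fp$ and $n=\dim\fk$. Fix an invariant symmetric bilinear form $B$ on $\fg$ which is positive on $\fp$, negative on $\fk$, and makes them orthogonal. It defines the metrics on $X$ and on $\ii\fk$. It also defines the Casimir element $C^\fg=-\sum e_i^*e_i$, where $(e_i)$ and $(e_i^*)$ are dual bases, and likewise $C^\fk$. If $C^{\fk,\fp}$ and $C^{\fk,\fk}$ denote the actions of $C^\fk$ on $\fp$ and $\fk$, put
\[
c_\fg=-\tfrac18\Tr\left[C^{\fk,\fp}\right]-\tfrac1{24}\Tr\left[C^{\fk,\fk}\right].
\]
Let $\widehat A(x)=\frac{x/2}{\sinh(x/2)}$. For $Y\in\ii\fk$, set
\begin{equation}\label{eqJ}
J(Y)=\frac{\det^{1/2}\widehat A\left(\ad(Y)_{|\fp}\right)}{\det^{1/2}\widehat A\left(\ad(Y)_{|\fk}\right)}>0.
\end{equation}
The following is \cite[Theorem 6.1.1]{B} at the identity of $G$.

\begin{thm}[Bismut]\label{thmB}
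For $t>0$,
\begin{equation}
\Theta(t)=\frac{e^{-c_\fg t/2}}{(2\pi t)^{(m+n)/2}}\int_{\ii\fk}J(Y)\Tr\left[e^{-\tau^E(Y)}\right]e^{-|Y|^2/2t}\,dY.
\end{equation}
\end{thm}

\subsection{Roots}\label{s12}
Let $\ft$ be a Cartan subalgebra of $\fk$. Put $\ft_0=\ii\ft$ and $r=\dim\ft_0$, and identify $\ft_0$ with its dual through $\ip{\cdot}{\cdot}=B$. If $\fa$ is the centraliser of $\ft$ in $\fp$, then $\fa\oplus\ft$ is a Cartan subalgebra of $\fg$ \cite[p.~129]{K}. Thus $\dim\fa=\rk_\bC G-\rk_\bC K$.

Let $R(\fk)$ and $R(\fp)$ be the lists of nonzero weights of $\ft_0$ in $\fk_\bC$ and $\fp_\bC$, and let $R(\fg)=R(\fk)\sqcup R(\fp)$. \emph{Sums, products and cardinalities over such lists always count multiplicities.} We recall a standard fact with its proof.

\begin{prop}\label{proproot}
The set underlying $R(\fg)$ is a root system in its span, possibly nonreduced. Its Weyl group preserves multiplicities.
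\end{prop}
\begin{proof}
Given $\alpha\in R(\fg)$, choose vectors $e_\pm$ of weights $\pm\alpha$, both in $\fk_\bC$ or both in $\fp_\bC$, with $B(e_+,e_-)=2/|\alpha|^2$. Their bracket lies in $\fk_\bC$ and commutes with $\ft$, so it lies in $\ft_\bC$. By invariance of $B$, it equals $\alpha^\vee=2\alpha/|\alpha|^2$. Hence $(e_+,\alpha^\vee,e_-)$ is an $\mathfrak{sl}_2$-triple. So $\alpha^\vee$ is integral on $R(\fg)$, and the automorphism $e^{\ad e_+}e^{-\ad e_-}e^{\ad e_+}$ of $\fg_\bC$ acts on $\ft_0$ as the reflection in $\alpha$.
\end{proof}

Fix a positive system $R_+(\fk)$, with closed chamber $C_+(\fk)$ and half sum $\varrho^\fk$. Put $\pi^\fk(Y)=\prod_{\alpha\in R_+(\fk)}\ip\alpha Y$. Let $\lambda$ be the highest weight of $E$, and set
\begin{equation}
\xi=\lambda+2\varrho^\fk.
\end{equation}
Choose a positive system $R_+(\fg)$ whose closed chamber $C_+(\fg)$ contains $\xi$. Denote by $\Delta$ its simple roots and by $\varrho^\fg$ its half sum. Since $\xi$ is strictly dominant for $\fk$, we have $R_+(\fg)=R_+(\fk)\sqcup R_+(\fp)$, where $R_+(\fp)$ is the positive part of $R(\fp)$. Accordingly $\varrho^\fg=\varrho^\fk+\varrho^\fp$.

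\subsection{Reduction to $\ft_0$}\label{s13}
To each entry $\alpha$ of $R_+(\fg)$ attach a continuous function on $\bR$,
\begin{equation}
f_\alpha(x)=\begin{cases}x_+(1-e^{-x}),&\alpha\in R_+(\fk),\\ x/(1-e^{-x}),&\alpha\in R_+(\fp).\end{cases}
\end{equation}
In both cases,
\begin{equation}\label{eqf}
0\le f_\alpha(x)\le(1+|x|)e^{-x_-},\qquad|f_\alpha(x)-x_+|\le e^{-|x|/2}.
\end{equation}
For $\fk$, this follows from $x\le e^{x/2}$. For $\fp$, use $f_\alpha(x)-x_+=\widehat A(x)e^{-|x|/2}$, $0<\widehat A\le1$ and $f_\alpha(x)=e^xf_\alpha(-x)$.

Let $\nu$ run over the weights of $E$, with multiplicity. For $Y\in\ft_0$, put
\begin{equation}
\chi(Y)=\sum_\nu e^{-\ip{\lambda-\nu}Y},\qquad Q(Y)=\chi(Y)\prod_{\alpha\in R_+(\fg)}f_\alpha(\ip\alpha Y).
\end{equation}
The product vanishes outside $C_+(\fk)$. Each $\lambda-\nu$ is a sum of elements of $R_+(\fk)$, so $\chi\le\dim E$ on $C_+(\fk)$. Therefore, on all of $\ft_0$,
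\begin{equation}\label{eqQ}
0\le Q(Y)\le\dim E\prod_{\alpha\in R_+(\fg)}f_\alpha(\ip\alpha Y).
\end{equation}

\begin{prop}\label{propWeyl}
For any measurable function $\varphi\ge0$ on $[0,\infty)$,
\begin{multline}
\pi^\fk(\varrho^\fk)\int_{\ii\fk}J(Y)\Tr\left[e^{-\tau^E(Y)}\right]\varphi(|Y|)\frac{dY}{(2\pi)^{n/2}}\\
=\int_{\ft_0}Q(Y)\,e^{\ip{\lambda+2\varrho^\fk-\varrho^\fg}Y}\varphi(|Y|)\frac{dY}{(2\pi)^{r/2}}.
\end{multline}
\end{prop}
\begin{proof}
Weyl's integration formula \cite[Lemma 11.4]{K}, with the constant computed in \cite[Corollary 7.27]{BGV}, states that an invariant function $h\ge0$ satisfies
\[
\pi^\fk(\varrho^\fk)\int_{\ii\fk}h(Y)\frac{dY}{(2\pi)^{n/2}}=\int_{C_+(\fk)}\pi^\fk(Y)^2h(Y)\frac{dY}{(2\pi)^{r/2}}.
\]
Apply it after changing $Y$ to $-Y$. On $C_+(\fk)$ we have $\Tr[e^{\tau^E(Y)}]=e^{\ip\lambda Y}\chi(Y)$ and
\[
\pi^\fk(Y)^2J(Y)=e^{\ip{\varrho^\fk-\varrho^\fp}Y}\prod_{\alpha\in R_+(\fg)}f_\alpha(\ip\alpha Y).
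\]
Indeed, with $x=\ip\alpha Y$, an entry of $R_+(\fk)$ contributes $x^2/\widehat A(x)=e^{x/2}f_\alpha(x)$, and an entry of $R_+(\fp)$ contributes $\widehat A(x)=e^{-x/2}f_\alpha(x)$. Finally, $Q=0$ outside $C_+(\fk)$.
\end{proof}

\begin{re}\label{regen}
This proof applies to any compact Lie algebra $\fk$, any orthogonal $\fk$-module $\fp$, any irreducible unitary $\fk$-module, and any choice $R_+(\fp)$ of one weight from each pair $\pm\alpha$.
\end{re}

\section{Statement of the main results}\label{S2}
In Section \ref{s21} we split the positive roots into three groups, according to the position of $\xi-\varrho^\fg$. The constants and the theorems follow in Section \ref{s22}.

\subsection{Projection onto the positive chamber}\label{s21}
Following \cite{L,C}, let $v$ be the point of the convex cone $C_+(\fg)$ nearest to $\xi-\varrho^\fg$, and write
\begin{equation}\label{eqv}
\xi-\varrho^\fg=v-\eta.
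\end{equation}
By minimality, $\eta$ is nonnegative on $C_+(\fg)$ and $\ip\eta v=0$. That is, $\eta=\sum_{\alpha\in\Delta}c_\alpha\alpha$ with $c_\alpha\ge0$ and $c_\alpha\ip\alpha v=0$. Hence
\begin{equation}
\Delta_0^1:=\{\alpha\in\Delta:c_\alpha>0\}\ \subset\ \Delta_0^2:=\{\alpha\in\Delta:\ip\alpha v=0\}.
\end{equation}
Let $\ft_0^j$ be the span of $\Delta_0^j$. Let $\ft_1$ be the orthogonal complement of $\ft_0^1$ in $\ft_0$, and let $\ft_1^2=\ft_1\cap\ft_0^2$. Denote the dimensions of $\ft_0^1,\ft_1,\ft_1^2$ by $r_0^1,r_1,r_1^2$. Note that $\eta\in\ft_0^1$ and $v\in\ft_1$. Split
\begin{equation}
R_+(\fg)=R^1\sqcup R_1^2\sqcup R_2,
\end{equation}
where $R^1$ lists the entries in $\ft_0^1$, and $R_1^2$ those in $\ft_0^2\setminus\ft_0^1$. Then $\ip\alpha v$ is zero for $\alpha\in R^1\sqcup R_1^2$ and positive for $\alpha\in R_2$.

Let $\varrho^1$ be the half sum of $R^1$. By Proposition \ref{proproot}, the reflection in a root of $\Delta_0^1$ permutes $R_1^2\sqcup R_2$. So $\varrho^\fg-\varrho^1$ is orthogonal to $\ft_0^1$, and \eqref{eqv} gives
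\begin{equation}\label{eqeta}
\ip{\xi-\varrho^1}U=-\ip\eta U\qquad(U\in\ft_0^1).
\end{equation}

Let $\fp^1\oplus\fk^1$ be the centraliser of $\ft_1$ in $\fg$; its roots are $\pm R^1$. Let $\fk_s^1$ be the orthogonal complement of the central subalgebra $\ii\ft_1$ in $\fk^1$. It is a compact Lie algebra with Cartan subalgebra $\ii\ft_0^1$, and we order its roots by $R^1$. With $\fm^1=\fp^1\oplus\fk^1_s$, we have
\begin{equation}\label{eqdim}
\dim\fm^1=\dim\fa+r_0^1+2|R^1|,\qquad m+n=\dim\fm^1+r_1+2|R_1^2|+2|R_2|.
\end{equation}

Let $E^1\subset E$ be the sum of the weight spaces with $\lambda-\nu\in\ft_0^1$. A sum of positive roots lies in $\ft_0^1$ only if each term does. So $E^1$ is the $\fk^1$-module generated by the highest weight vector, and it is irreducible. It stays irreducible under $\fk_s^1$, since $\ft_1$ acts by scalars. Let $\fu_1$ be the sum of the root spaces of $R_1^2\sqcup R_2$, and let $\tau^{E,1}$ be the representation of $\fk_s^1$ on $E^1\otimes\Lambda^{\max}(\fu_1\cap\fk_\bC)$. Its highest weight is
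\begin{equation}\label{eqtwist}
\lambda^{E,1}=\big(\lambda+2\varrho^\fk-2\varrho^{\fk^1_s}\big)_{|\ft_0^1}.
\end{equation}

\subsection{The constants and the theorems}\label{s22}
Let $J^1$ be the function \eqref{eqJ} for the pair $(\fk_s^1,\fp^1)$. Let $C_1^2\subset\ft_1^2$ be the cone on which all the roots in $\Delta_0^2\setminus\Delta_0^1$ are nonnegative. Its interior is nonempty, and every root in $R_1^2$ is positive there.

\begin{defin}\label{defconst}
Put
\begin{align*}
\alpha_0^1&=\pi^{\fk_s^1}\big(\varrho^{\fk_s^1}\big)\int_{\ii\fk_s^1}J^1(Y)\Tr\left[e^{-\tau^{E,1}(Y)}\right]\frac{dY}{(2\pi)^{\dim\fk_s^1/2}},\\
\alpha_1^2&=\int_{C_1^2}\prod_{\alpha\in R_1^2}\ip\alpha Z\,e^{-|Z|^2/2}\frac{dZ}{(2\pi)^{r_1^2/2}},\qquad\alpha_2=\prod_{\alpha\in R_2}\ip\alpha v,
\end{align*}
and
\begin{equation}
\ul\alpha_0=\frac{\alpha_0^1\,\alpha_1^2\,\alpha_2}{(2\pi)^{m/2}\pi^\fk(\varrho^\fk)},\qquad
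\ul\beta_1=-\frac{\dim\fm^1+|R_1^2|}2,\qquad
\ul\gamma_2=\frac{|v|^2-c_\fg}2.
\end{equation}
\end{defin}
The three factors $\alpha_0^1,\alpha_1^2,\alpha_2$ are positive. The finiteness of $\alpha_0^1$ is part of the next theorem.

\begin{thm}\label{thm1}
The constant $\ul\alpha_0$ is finite, and $\Theta(t)\sim\ul\alpha_0t^{\ul\beta_1}e^{\ul\gamma_2t}$ as $t\to\infty$.
\end{thm}

\begin{thm}\label{thm2}
We have $\ul\beta_1=0$ if and only if $\rk_\bC G=\rk_\bC K$ and
\begin{equation}\label{eqreg}
\ip{\lambda+2\varrho^\fk-\varrho^\fg}\alpha>0\quad\text{for all }\alpha\in R_+(\fg).
\end{equation}
When this holds, $\Theta(t)=\ul\alpha_0e^{\ul\gamma_2t}\big(1+\mathcal O(e^{-\epsilon_0t})\big)$ for some $\epsilon_0>0$.
\end{thm}

Theorem \ref{thm1} also shows that $\ul\alpha_0,\ul\beta_1,\ul\gamma_2$ do not depend on the choice of $R_+(\fg)$.

\begin{re}\label{recomp}
In the notation of \cite{SST}, $v=(\lambda^E+2\varrho^\fk-\varrho^\fg)_2$ and $|R_1^2|=\dim\fu_1^2$. Our products count roots with multiplicity, as is done in \cite[Section 6.2]{SST}. With this reading, Definition \ref{defconst} agrees with \cite[Section 3]{SST} except for the factor $\Lambda^{\max}(\fu_1\cap\fk_\bC)$ in $\tau^{E,1}$.

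That factor is trivial if $\fk_s^1$ is semisimple, which is asserted in \cite[Section 2.5]{SST} but can fail. Take $G=\mathrm{SU}(2,1)$, with diagonal coordinates satisfying $y_1+y_2+y_3=0$. Take $R_+(\fk)=\{y_1-y_2\}$, $R_+(\fg)=\{y_i-y_j:i<j\}$ and $\lambda=y_1+y_2$. Then
\[
\xi=2y_1,\qquad v=\tfrac12y_1,\qquad\eta=\tfrac12(y_2-y_3).
\]
So $\ft_0^1=\{(0,x,-x)\}$, the algebra $\fk_s^1$ is abelian, and $J^1=x/\sinh x$. The untwisted weight $\lambda_{|\ft_0^1}=x$ would make $\alpha_0^1$ a positive multiple of $\int_\bR xe^{-x}/\sinh x\,dx=+\infty$. The weight \eqref{eqtwist} is $0$, and gives a convergent integral.

On $\ft_0^1$, the twist amounts to subtracting from $\lambda$ the sum of the roots in $\fu_1\cap\fp_\bC$. This shift is familiar from Vogan's theory \cite{V81}.
\end{re}

\section{Large-time behaviour of the $G$-trace}\label{S3}
Section \ref{s31} establishes the one estimate that we need. Theorem \ref{thm1} is proved in Section \ref{s32}, and Theorem \ref{thm2} in Section \ref{s33}.

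\subsection{Decay along $\ft_0^1$}\label{s31}
For $U\in\ft_0^1$, set
\begin{equation}
\Psi(U)=e^{-\ip\eta U}\prod_{\alpha\in R^1}f_\alpha(\ip\alpha U).
\end{equation}

\begin{lem}\label{lemkey}
There are $c,C>0$ such that $0\le\Psi(U)\le C(1+|U|)^{|R^1|}e^{-c|U|}$ on $\ft_0^1$.
\end{lem}
\begin{proof}
Let $W^1$ be the group generated by the reflections in the roots of $\Delta_0^1$, and let $U'\in W^1U$ be dominant for $\Delta_0^1$. Then $U'-U$ is a nonnegative combination of $\Delta_0^1$ \cite[VI, \S1.6]{Bou}. Since $\xi$ is dominant, $\ip\xi U\le\ip\xi{U'}$. By Proposition \ref{proproot}, the sum $\sum_{\alpha\in R^1}|\ip\alpha U|$ is $W^1$-invariant, so it equals $2\ip{\varrho^1}{U'}$. Using $x_-=(|x|-x)/2$, and \eqref{eqeta} twice, we get
\begin{equation}\label{eqkey}
\begin{aligned}
-\ip\eta U-\sum_{\alpha\in R^1}\ip\alpha U_-&=\ip\xi U-\ip{\varrho^1}{U'}\\
&\le\ip{\xi-\varrho^1}{U'}=-\sum_{\alpha\in\Delta_0^1}c_\alpha|\ip\alpha{U'}|.
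\end{aligned}
\end{equation}
The last sum is a norm of $U'\in\ft_0^1$, because the $c_\alpha$ in it are positive. It is therefore at least $c|U'|=c|U|$ for some $c>0$. The first bound in \eqref{eqf} now gives the lemma.
\end{proof}

\begin{re}
Inequality \eqref{eqkey} says that $\xi-v$ lies in the relative interior of a face of the convex hull of the Weyl orbit of $\varrho^\fg$. A description of the $\Lambda$-map through this polytope appears in \cite{YD}.
\end{re}

\subsection{Proof of Theorem \ref{thm1}}\label{s32}
By Theorem \ref{thmB}, Proposition \ref{propWeyl} and \eqref{eqv},
\begin{equation}\label{eqstart}
\Theta(t)=\frac{t^{-(m+n)/2}e^{-c_\fg t/2}}{(2\pi)^{m/2}\pi^\fk(\varrho^\fk)}\int_{\ft_0}Q(Y)\,e^{\ip{v-\eta}Y-|Y|^2/2t}\frac{dY}{(2\pi)^{r/2}}.
\end{equation}

\emph{The substitution.} Put
\[
Y=Y_t=U+\sqrt t\,Z+tv,\qquad U\in\ft_0^1,\quad Z\in\ft_1.
\]
The Jacobian is $t^{r_1/2}$. Since $\eta\in\ft_0^1$ and $v\in\ft_1$,
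\[
\ip{v-\eta}{Y_t}-\frac{|Y_t|^2}{2t}=\frac t2|v|^2-\ip\eta U-\frac{|U|^2}{2t}-\frac{|Z|^2}2.
\]
For $\alpha\in R^1$ we have $\ip\alpha{Y_t}=\ip\alpha U$, so these roots contribute the factors of $\Psi(U)$. Collect the other roots in
\[
P_t(U,Z)=\prod_{\alpha\in R_1^2}\frac{f_\alpha\big(\ip\alpha U+\sqrt t\,\ip\alpha Z\big)}{\sqrt t}\prod_{\alpha\in R_2}\frac{f_\alpha(\ip\alpha{Y_t})}t.
\]
By \eqref{eqdim}, $\frac12(r_1+|R_1^2|-m-n)+|R_2|=\ul\beta_1$. Hence \eqref{eqstart} becomes the exact identity
\begin{equation}\label{eqL}
\Theta(t)=\frac{t^{\ul\beta_1}e^{\ul\gamma_2t}}{(2\pi)^{m/2}\pi^\fk(\varrho^\fk)}\,L_t,
\end{equation}
where
\begin{equation}\label{eqLt}
L_t=\int_{\ft_0^1\times\ft_1}\chi(Y_t)\Psi(U)P_t(U,Z)\,e^{-|U|^2/2t-|Z|^2/2}\frac{dU\,dZ}{(2\pi)^{r/2}}.
\end{equation}
It remains to show that $L_t$ has the finite limit $\alpha_0^1\alpha_1^2\alpha_2$.

\emph{Domination.} By \eqref{eqQ} and \eqref{eqf}, for $t\ge1$,
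\begin{equation}\label{eqdom}
0\le\chi(Y_t)\Psi(U)P_t\le\dim E\cdot\Psi(U)P_t\le C\,\Psi(U)(1+|U|+|Z|)^{|R_+(\fg)|}.
\end{equation}
By Lemma \ref{lemkey}, the right side is integrable against $e^{-|Z|^2/2}dU\,dZ$.

\emph{The pointwise limit.} Fix $(U,Z)$. Since $|f_\alpha(x)-x_+|\le1$,
\[
P_t(U,Z)\longrightarrow\alpha_2\,P(Z),\qquad\text{where }P(Z)=\prod_{\alpha\in R_1^2}\ip\alpha Z_+.
\]
If $P(Z)=0$, the integrand in \eqref{eqLt} tends to $0$ by \eqref{eqdom}. If $P(Z)>0$, then $\ip\alpha{Y_t}\to+\infty$ for every $\alpha\in R_1^2\sqcup R_2$. As $\lambda-\nu$ is a sum of positive roots, the terms of $\chi(Y_t)$ with $\lambda-\nu\notin\ft_0^1$ then tend to $0$. The other terms do not depend on $t$, so
\[
\chi(Y_t)\longrightarrow\chi^1(U)=\sum_{\nu:\ \lambda-\nu\in\ft_0^1}e^{-\ip{\lambda-\nu}U}.
\]
In both cases the integrand tends to $\alpha_2\chi^1(U)\Psi(U)P(Z)e^{-|Z|^2/2}$. By dominated convergence,
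\begin{equation}\label{eqlim}
\lim_{t\to\infty}L_t=\alpha_2\int_{\ft_0^1}\chi^1(U)\Psi(U)\frac{dU}{(2\pi)^{r_0^1/2}}\int_{\ft_1}P(Z)e^{-|Z|^2/2}\frac{dZ}{(2\pi)^{r_1/2}}<\infty.
\end{equation}

\emph{The two integrals.} The function $P$ depends only on the component of $Z$ in $\ft_1^2$. It equals $\prod_{\alpha\in R_1^2}\ip\alpha Z$ when this component lies in $C_1^2$, and vanishes otherwise. So the second integral in \eqref{eqlim} is $\alpha_1^2$.

For the first, apply Proposition \ref{propWeyl} with $\varphi=1$ to $(\fk_s^1,\fp^1,\tau^{E,1})$, as Remark \ref{regen} allows. The function $\chi$ of $\tau^{E,1}$ is $\chi^1$, since a twist by a character leaves the differences $\lambda-\nu$ unchanged. The linear form in the exponent is $\lambda^{E,1}+2\varrho^{\fk_s^1}-\varrho^1$, which is $-\eta$ by \eqref{eqtwist} and \eqref{eqeta}. So the first integral is $\alpha_0^1$. Together with \eqref{eqL}, this proves Theorem \ref{thm1}.\qed

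\begin{exa}
For $G=\mathrm{SL}(2,\bR)$, take $\ft_0=\bR$ with positive root $2$, and $\lambda\ge0$. The integrand in \eqref{eqstart} is $\frac{2Y}{1-e^{-2Y}}e^{(\lambda-1)Y-Y^2/2t}$. For $\lambda=0$, $\lambda=1$ and $\lambda\ge2$, the substitution is $Y=U$, $Y=\sqrt t\,Z$ and $Y=\sqrt t\,Z+t(\lambda-1)$. It gives $\ul\beta_1=-\frac32$, $-\frac12$ and $0$ respectively.
\end{exa}

\subsection{Proof of Theorem \ref{thm2}}\label{s33}
By \eqref{eqdim}, $\ul\beta_1=0$ if and only if $\fa=0$ and $\Delta_0^1=\Delta_0^2=\varnothing$. The first condition is the equality of ranks. By \eqref{eqv}, the second says that $\xi-\varrho^\fg$ is strictly dominant, which is \eqref{eqreg}.

Assume both conditions. Then $\ft_0^1=0$, $R_2=R_+(\fg)$ and $\alpha_0^1=\alpha_1^2=1$. Put $N=|R_+(\fg)|$ and $\pi^\fg(Y)=\prod_{\alpha\in R_+(\fg)}\ip\alpha Y$, so that $\alpha_2=\pi^\fg(v)$. If $\mu$ is the standard Gaussian probability measure on $\ft_0$, then \eqref{eqLt} reads
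\[
L_t=\int_{\ft_0}t^{-N}Q(Y_t)\,d\mu(Z),\qquad Y_t=\sqrt t\,Z+tv.
\]
Since $v$ is strictly dominant, there is $\epsilon>0$ such that $\ip\alpha{Y_t}\ge\epsilon t$ for all $\alpha\in R_+(\fg)$ whenever $|Z|\le\epsilon\sqrt t$. On this ball, $\chi(Y_t)=1+\mathcal O(e^{-\epsilon t})$, and \eqref{eqf} gives, uniformly,
\[
Q(Y_t)=\pi^\fg(Y_t)\big(1+\mathcal O(e^{-\epsilon t/2})\big).
\]
For $t\ge1$ and all $Z$, both $t^{-N}Q(Y_t)$ and $t^{-N}|\pi^\fg(Y_t)|$ are at most $C(1+|Z|)^N$. Their integrals outside the ball are thus $\mathcal O(e^{-\epsilon^2t/4})$. Hence, for some $\epsilon_0>0$,
\begin{equation}\label{eqlast}
L_t=\int_{\ft_0}\pi^\fg\big(v+Z/\sqrt t\big)\,d\mu(Z)+\mathcal O(e^{-\epsilon_0t}).
\end{equation}

As $\fa=0$, the list $R(\fg)$ is the ordinary root system of $\fg_\bC$, reduced and without repetitions. So $\pi^\fg$ is anti-invariant under the Weyl group. Its Laplacian is anti-invariant too, hence divisible by $\pi^\fg$, hence zero for reasons of degree. By the mean value property, the integral in \eqref{eqlast} equals $\pi^\fg(v)=\alpha_2$. With \eqref{eqL}, this proves Theorem \ref{thm2}.\qed

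\end{document}
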